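\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating Least Unpopular Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching of applicants to jobs is \emph{popular} if it never loses a vote against another matching. When there is no popular matching, one would like a matching whose worst defeat is as mild as possible. The defeat is measured either by the ratio of the votes, the \emph{unpopularity factor}, or by their difference, the \emph{unpopularity margin}. How well these measures can be approximated has been open since they were introduced in 2008.

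For $n$ applicants with strict lists, we show that it is NP-hard to tell a least factor of at most $2$ from one of at least $n^{1-\eps}$. With two distinct weights, $2$ can be replaced by any constant above $1$. The margin behaves differently: we give an $O(n^{2/3})$-approximation, and show that with ties a ratio of $n^{1/25}$ is NP-hard. Among perfect matchings the margin is NP-hard to approximate within $n^{1-\eps}$. Both $n^{1-\eps}$ bounds have the best possible exponent. On the way we prove that the least weight of an input accepted by a monotone circuit of size $N$ is NP-hard to approximate within $N^{1-\eps}$.
\end{abstract}

\section{Introduction}

We are given a set $A$ of $n$ applicants and a set $J$ of jobs. Each applicant $x$ has a positive weight $w(x)$ and ranks some of the jobs, possibly with ties. Any job on the list is better than no job. Applicants compare matchings by the jobs they receive, and $\phi(N,M)$ denotes the total weight of those who prefer the matching $N$ to the matching $M$. The matching $M$ is \emph{popular} if $\phi(N,M)\le\phi(M,N)$ for every $N$. An instance is \emph{unweighted} if all weights are $1$.

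Abraham, Irving, Kavitha and Mehlhorn~\cite{AIKM} showed how to find a popular matching of an unweighted instance in polynomial time, and Mestre~\cite{Mestre} did the same for arbitrary weights. For strict lists both algorithms take linear time. Their answer may be that no popular matching exists, as happens when three applicants rank three jobs identically. A housing office or a placement agency must still choose something in that case.

For this purpose McCutchen~\cite{McC} proposed two measures. The \emph{unpopularity factor} $u(M)$ is the least $\rho\ge1$ such that $\phi(N,M)\le\rho\,\phi(M,N)$ for all $N$, or $\infty$ if there is none. (We round factors below $1$ up to $1$.) The \emph{unpopularity margin} is
\[
\mu(M)=\max_N\ \bigl(\phi(N,M)-\phi(M,N)\bigr).
\]
We write $u^*$ and $\mu^*$ for their minima over all matchings. McCutchen proved that both are NP-hard to compute, and that $u^*$ is hard to approximate better than $3/2$. This left room for an algorithm that finds a nearly popular matching whenever there is one. Ruangwises and Itoh~\cite{RI} list the approximability of both measures as open, and note that no approximation algorithm was known for the margin.

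In this paper we show that no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$. For the factor, it is NP-hard to distinguish $u^*\le2$ from $u^*\ge n^{1-\eps}$ in unweighted instances with strict lists. With two weights, the same holds with $1+\delta$ in place of $2$. Since $u^*=1$ can be recognized in linear time and factor $n$ can always be achieved, neither end of the gap can be improved (Theorem~\ref{thm:factor}).

For the margin we consider unweighted instances. We give a randomized algorithm whose output has expected margin $O(n^{2/3}(\mu^*)^{1/3})$, ties allowed (Theorem~\ref{thm:alg}). A polynomial ratio is unavoidable, because $n^{1/25}$ is NP-hard (Theorem~\ref{thm:ties}). In the assignment model of Kavitha et al.~\cite{KKMSS}, where only perfect matchings compete, even $n^{1-\eps}$ is NP-hard, already for strict lists (Theorem~\ref{thm:assign}).

Our approach to the margin is through prices on jobs. A matching of small margin is popular except for a few jobs that are, in effect, taken off the market. The algorithm finds substitutes for these jobs by sampling applicants. The lower bounds use the removed jobs as the true inputs of a monotone computation. To obtain polynomial gaps we need new hardness results for such computations. We prove them by storing partial truth assignments under short fingerprints, without using the PCP theorem.

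\subsection{Related work}

Huang, Kavitha, Michail and Nasre~\cite{HKMN} gave an algorithm whose output has small unpopularity if it stops after few rounds, but with no guarantee relative to the optimum. For roommates with strict lists, a factor of $O(\log n)$ is always attainable~\cite{HK}. Kavitha et al.~\cite{KKMSS} decide whether $\mu^*\le k$ in polynomial time for fixed $k$, for matchings and for assignments. Our prices are the dual certificates of that paper, which build on the linear program in~\cite{KMN}. Other responses to nonexistence allow a lottery over matchings~\cite{KMN} or a small set of them~\cite{CLNTVV,KMS}.

Alekhnovich et al.~\cite{ABMP} studied the minimum monotone satisfying assignment problem and amplified gaps by composing a formula with itself, as we do for circuits. Dinur and Safra~\cite{DS} proved NP-hardness within $2^{\log^{1-\eps}N}$. Umans~\cite{Umans} used dispersers to get polynomial hardness for circuits that compute a monotone function but may contain negations; see also~\cite{TUZ}. We follow his idea of encoding a witness by a neighborhood in an unbalanced bipartite graph, but our application allows no negations. Marx~\cite{Marx} removed negations by hashing, at a cost exponential in the solution size. To our knowledge, polynomial hardness for circuits without negations was known only under conjectures such as the hardness of planted dense subgraphs~\cite{CNW}. We also know of no earlier NP-hardness within a polynomial ratio for the minimum label path problem~\cite{HMS}, which we obtain in Section~\ref{sec:ties}.

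\section{Unpopularity factor}\label{sec:factor}

As in~\cite{AIKM,Mestre}, we end each list with a private \emph{last resort} job, so that every matching assigns all applicants. This convention is in force until Section~\ref{sec:assign}. The job of $x$ in $M$ is $M(x)$, and a job that nobody holds is \emph{free}. We say $x$ \emph{envies} a job, or its holder, if $x$ prefers that job to $M(x)$.

Factor $n$ is easy to achieve. Order the applicants by non-increasing weight, and let $M$ be lexicographically best for this order. It can be found by successive bipartite matching computations. In a vote between $M$ and $N$, the first applicant who is not indifferent prefers $M$, and weighs at least as much as any supporter of $N$. Hence $u(M)\le n$.

\begin{definition}
A \emph{promotion path} is a sequence of distinct applicants $x_0,\dots,x_s$ in which each envies the next. Its \emph{ratio} is $(w(x_0)+\dots+w(x_{s-1}))/w(x_s)$.
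\end{definition}

The following description of the factor is essentially that of~\cite{McC,Mestre}.

\begin{lemma}\label{lem:path}
Suppose lists are strict. If a free job is envied, then $u(M)=\infty$. No promotion path has ratio above $u(M)$. If no free job is envied, envy has no cycles, and all ratios are at most $\rho\ge1$, then $u(M)\le\rho$.
\end{lemma}

\begin{proof}
Moving an applicant to a better free job harms nobody. Given a promotion path, move each $x_i$ to $M(x_{i+1})$ and move $x_s$ to the last resort. This proves the first two claims.

For the third, fix $N$ and draw an arrow from each $x$ who prefers $N$ to the holder of $N(x)$ in $M$. The arrows form disjoint promotion paths. The last applicant of each path changes jobs without improving, and so prefers $M$. Summing over the paths gives $\phi(N,M)\le\rho\,\phi(M,N)$.
\end{proof}

\begin{theorem}\label{thm:factor}
Let $\eps,\delta>0$. For unweighted instances with strict lists, it is NP-hard to distinguish $u^*\le2$ from $u^*\ge n^{1-\eps}$. For strict lists and two distinct weights, it is NP-hard to distinguish $u^*\le1+\delta$ from $u^*\ge n^{1-\eps}$.
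\end{theorem}

Both reductions start from a formula with $m$ clauses of three literals each. Two of the $3m$ literal occurrences \emph{conflict} if they are complementary. We build $K=m^{\lceil4/\eps\r�ceil}$ \emph{blocks}. For every occurrence $o$, block $i$ has a job $e_o^i$ and two applicants $x_o^i$ and $y_o^i$, so $n=6mK$.

Let $L_o^i$ list the jobs $e_{o'}^j$ such that $j<i$ and $o'$ conflicts with $o$, earlier blocks first. The list of $y_o^i$ will contain $L_o^i$ followed by $e_o^i$. We call $y_o^i$ \emph{settled} if it holds $e_o^i$, and a \emph{visitor} if it holds a job of $L_o^i$. A block is \emph{clean} if each of its clauses has a settled applicant.

\begin{lemma}\label{lem:clean}
Suppose the formula is unsatisfiable, all $y$-applicants have the same weight, and $u=u(M)<\infty$. Then there are at most $9m^2(u+1)$ visitors and at most $9m^2(u+1)$ clean blocks.
\end{lemma}

\begin{proof}
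A promotion path of $y$-applicants has at most $u+1$ members. Fix conflicting occurrences $o$ and $o'$. Consider the applicants of the form $y_o^i$ that hold a job of the form $e_{o'}^j$. Sorted by decreasing $j$, they form a promotion path. Summing over the pairs $(o,o')$ bounds the visitors.

In a clean block two settled applicants have conflicting occurrences, since otherwise their literals would satisfy the formula. If the same pair $\{o,o'\}$ arises in blocks $i_1>i_2>\cdots$, then $y_o^{i_1},y_{o'}^{i_2},y_o^{i_3},\dots$ is a promotion path. So each pair arises in at most $u+1$ blocks.
\end{proof}

\begin{figure}[t]
\[
\begin{array}{l|l@{\hspace{5em}}l|l}
x_h & e_h,\ d & x_h & a,\ e_h\\
y_1 & a,\ L_1,\ e_1 & y_h & L_h,\ e_h\\
y_2 & a,\ L_2,\ e_2,\ b & & \\
y_3 & L_3,\ e_3,\ b & &
\end{array}
\]
\caption{Lists for a clause with occurrences $h=1,2,3$ in one block. Left: the unweighted reduction. Right: the weighted reduction. The jobs $a,b,d$ are private to the clause and the block.}\label{fig:clause}
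\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For the unweighted case use the lists on the left of Figure~\ref{fig:clause}. Append to all of them the same \emph{tail} $t_1,\dots,t_K$ of new jobs.

Given a satisfying assignment, choose a true occurrence $h$ in every clause, the same one in all blocks. Give $e_h$ to $y_h$ and $d$ to $x_h$. The other two $x$-applicants get their first choices. The other two $y$-applicants get $a$ and $b$, the one of smaller index taking $a$. The holders of $a$ and of unchosen $e$-jobs envy nobody. As chosen occurrences never conflict, the holders of chosen $e$-jobs envy only that first group. The holders of $b$ and $d$ envy only these two groups. By Lemma~\ref{lem:path}, $u(M)\le2$.

Now suppose that the formula is unsatisfiable and $u=u(M)<K$. If $t_j$ is held, then so are all earlier tail jobs, and their holders form a promotion path of ratio $j-1$. An applicant at a last resort would start a path of ratio $K$. Hence at most $u+1$ applicants hold a job not shown in the figure. The three $y$-applicants of a clause cannot all hold $a$ or $b$, so a block that is not clean contains one of these $u+1$ applicants or a visitor. With Lemma~\ref{lem:clean} this gives
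\begin{equation}\label{eq:K}
K\le27m^2(u+1).
\end{equation}
For large $m$ we have $n^{1-\eps}\le6K/m^3\le K/(27m^2)-1$, so $u^*\ge n^{1-\eps}$.

For the weighted case use the lists on the right, without a tail. The $y$-applicants have weight $1$, and the $x$-applicants have an integer weight $W\ge\max(2,2/\delta)$. Given a satisfying assignment, let the chosen $x_h$ hold $a$ and the chosen $y_h$ hold $e_h$. The other $x$-applicants hold their $e$-jobs, and the other $y$-applicants their last resorts. No free job is envied, and envy runs forward along the sequence
\[
\text{unchosen }y,\qquad \text{chosen }y,\qquad \text{unchosen }x,\qquad \text{chosen }x.
\]
Thus every ratio is at most $(W+2)/W\le1+\delta$.

If the formula is unsatisfiable and $u(M)<\infty$, then each job $a$ is held by some $x_h$. The corresponding $y_h$ is settled, or is a visitor, or envies $e_h$. In the last case a visitor holds $e_h$. So each visitor accounts for at most two blocks that are not clean, and \eqref{eq:K} holds again.
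\end{proof}

\section{Unpopularity margin}\label{sec:margin}

From now on instances are unweighted. Let $\vote_x(q,p)$ be $1$, $0$ or $-1$ according as $x$ ranks $q$ above, equal to, or below $p$. Given prices $\pi\ge0$ on the jobs, define the \emph{slack} of $x$ and the cost of $M$ by
\[
\sigma_x=\max_q\bigl\{\vote_x(q,M(x))-\pi(q)+\pi(M(x))\bigr\},\qquad
\cost(M,\pi)=\sum_x\sigma_x+\sum_{p\text{ free}}\pi(p),
\]
where $q$ ranges over the list of $x$. Slacks are nonnegative. We say $x$ is \emph{content} if $\sigma_x=0$, and a job is \emph{priced} if its price is positive. The next lemma is standard~\cite{KMN,KKMSS}.

\begin{lemma}\label{lem:dual}
For all $\pi\ge0$ we have $\mu(M)\le\cost(M,\pi)$. Equality holds for some integral $\pi$ that vanishes on last resorts.
\end{lemma}

\begin{proof}
The margin is the maximum weight of a matching that assigns all applicants, where the edge $(x,q)$ weighs $\vote_x(q,M(x))$. The dual of this linear program minimizes
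\[
\sum_x\max_q\{\vote_x(q,M(x))-\pi(q)\}+\sum_p\pi(p),
\]
which equals $\cost(M,\pi)$. The capacity constraints of last resorts are redundant, and the constraint matrix is totally unimodular.
\end{proof}

\begin{lemma}\label{lem:struct}
Let $k=\mu(M)$. There are a set $X^*$ of at most $k$ applicants and disjoint sets of jobs $D^*$ and $P^*$, containing no last resort, such that $|D^*|\le k$ and every job of $P^*$ is held by an applicant outside $X^*$. Moreover, for each $x\notin X^*$:
\begin{enumerate}
\item[(a)] every job that $x$ envies lies in $P^*\cup D^*$;
\item[(b)] if $M(x)\in P^*\cup D^*$, then every job that $x$ envies lies in $D^*$, and every job that $x$ ranks equal to $M(x)$ lies in $P^*\cup D^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the integral prices of Lemma~\ref{lem:dual}. Let $X^*$ be the applicants who are not content, $P^*$ the priced jobs held by content applicants, and $D^*$ the remaining priced jobs. Each member of $X^*$ and each free priced job adds at least $1$ to the cost, which bounds $|X^*|$ and $|D^*|$. Comparison with the last resort shows that the job of a content applicant has price at most $1$. Now (a) and (b) follow from $\sigma_x=0$; in (b), the envied jobs have price at least $2$.
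\end{proof}

If we knew $D^*$, we could delete it and proceed as in~\cite{AIKM}. Instead we grow a set $D$ of deleted jobs at random. Let $f(x)$ be the set of best jobs of $x$ outside $D$, and let $G$ join each $x$ to $f(x)$. We also add to $G$ some \emph{dummy} applicants, each adjacent to one job. They influence the prices but do not vote or receive jobs.

A job is \emph{critical} if every maximum matching of $G$ covers it. We need two facts.
\begin{enumerate}
\item[(C1)] In a maximum matching, an applicant adjacent to a non-critical job is matched to a non-critical job.
\item[(C2)] A critical job stays critical when applicants are added.
\end{enumerate}
Fact (C1) holds because the non-critical jobs are those reachable from a free job by an alternating path. By (C1), the critical jobs can be matched to applicants who have no other neighbors. If a maximum matching of a larger graph missed one of these jobs, then rematching all of them in this way would enlarge it. This proves (C2).

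\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{tabbing}
00\quad\=\quad\=\quad\=\quad\=\kill
\textsc{sample-prices}\\
1\>$D\leftarrow\emptyset$\\
2\>\textbf{for} $i=0$ \textbf{to} $n-1$\\
3\>\>build $G$ from $D$, with no dummies\\
4\>\>\textbf{for} $j=0$ \textbf{to} $n-1$\\
5\>\>\>$P\leftarrow$ the critical jobs of $G$\\
6\>\>\>let $\pi$ be $2$ on $D$, $1$ on $P$, and $0$ elsewhere\\
7\>\>\>record a matching $M$ minimizing $\cost(M,\pi)$\\
8\>\>\>pick $x\in A$ uniformly; if $x$ lists a job outside $D\cup P$,\\
\>\>\>\>add to $G$ a dummy adjacent to a best such job\\
9\>\>pick $x\in A$ uniformly; add a job of $f(x)$ to $D$, unless it is a last resort\\
10\>\textbf{return} the recorded matching of least cost
\end{tabbing}
\end{minipage}}
\caption{Approximating the margin.}\label{fig:alg}
\end{figure}

The algorithm appears in Figure~\ref{fig:alg}. To analyze it, apply Lemma~\ref{lem:struct} to an optimal matching $M^*$, with $k=\mu^*$. At an execution of Line~7 define
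\[
F=(P^*\cup D^*)\setminus D,\qquad Y=\{x:f(x)\subseteq D^*\},\qquad A^*=\{x\notin Y:M^*(x)\in P^*\setminus D\}.
\]
Let $Z$ be the set of applicants who list a job outside $D\cup P$ and whose best such jobs all lie in $F$.

If $x\in A^*$, then $f(x)$ contains a job outside $D^*$. By (b), that job is no better than $M^*(x)$. Therefore
\begin{equation}\label{eq:inside}
M^*(x)\in f(x)\subseteq F\quad\text{for all }x\in A^*,\qquad\text{and}\qquad |A^*|\ge|F|-k-|Y|.
\end{equation}

\begin{lemma}\label{lem:defects}
In iteration $(i,j)$ we have $\cost(M^*,\pi)\le3\,(3k+2i+j+|Y|+|Z|)$.
\end{lemma}

\begin{proof}
In this proof, ``content'' refers to $M^*$ and the prices of Line~6. A \emph{defect} is a free priced job or an applicant who is not content. Each defect costs at most $3$, and we charge it to the job concerned. Note that $x$ is content whenever $M^*(x)\in f(x)\subseteq P$. There are four kinds of jobs.

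The jobs of $D$ carry at most $i$ defects.

Next consider $P\cap F$. By (C1) and \eqref{eq:inside}, a maximum matching of $G$ sends every $x\in A^*$ with $f(x)\not\subseteq P$ into $F\setminus P$. So at least $|A^*|-|F\setminus P|\ge|P\cap F|-k-|Y|$ members of $A^*$ have $f(x)\subseteq P$. They are content and hold jobs of $P\cap F$. This leaves at most $k+|Y|$ defects there.

Now consider $q\in P\setminus F$ and its mate $x$ in a fixed maximum matching of $G$. For all but $j+k+i$ such jobs, $x$ is not a dummy, $x\notin X^*$, and $M^*(x)\notin D$. In that case $f(x)\subseteq P$ by (C1). As $q\notin P^*\cup D^*$, property (a) gives $M^*(x)\in f(x)$, and then (b) gives $M^*(x)\notin F$. So $x$ is content and holds a job of $P\setminus F$. This leaves at most $j+k+i$ defects there.

Finally, suppose $M^*(x)\notin D\cup P$ and $x\notin X^*\cup Z$. One of the best jobs of $x$ outside $D\cup P$ lies outside $P^*\cup D^*$, and by (a) it is not envied. So $x$ envies only jobs of $D\cup P$, and is content. Hence the remaining jobs carry at most $k+|Z|$ defects.
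\end{proof}

\begin{lemma}\label{lem:sample}
Let $1\le T\le n$, and choose $(i,j)$ uniformly from $\{0,\dots,T-1\}^2$. In iteration $(i,j)$ we have $\mathbb{E}|Y|\le nk/T$ and $\mathbb{E}|Z|\le n(k+\mathbb{E}|Y|)/T$.
\end{lemma}

\begin{proof}
The argument is in the spirit of Clarkson's sampling~\cite{Clarkson}. Line~9 picks a member of $Y$ with probability $|Y|/n$, and then adds a new job of $D^*$ to $D$. This can happen at most $k$ times, which gives the first bound.

Now fix $i$ and $D$. Let $G_F$ be the subgraph of $G$ formed by the applicants, real or dummy, whose neighbors all lie in $F$. By \eqref{eq:inside}, the size of its maximum matching stays between $|F|-k-|Y|$ and $|F|$. Line~8 picks a member of $Z$ with probability $|Z|/n$, and then attaches a dummy to a job of $F\setminus P$. By (C2) this job is non-critical in $G_F$, so the maximum matching of $G_F$ grows. This can happen at most $k+|Y|$ times, which gives the second bound.
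\end{proof}

\subsection{Implementation}

The critical jobs are found with one maximum matching and one graph search. For fixed $\pi$, the slack of $x$ depends only on $M(x)$, and the total price of the free jobs is $\sum_p\pi(p)-\sum_x\pi(M(x))$. So Line~7 is a minimum weight bipartite matching problem. In all, the algorithm solves $O(n^2)$ matching problems.

\begin{theorem}\label{thm:alg}
For unweighted instances with ties, \textsc{sample-prices} runs in polynomial time and returns a matching of expected margin at most $27\,n^{2/3}(\mu^*)^{1/3}$. In particular, it is an $O(n^{2/3})$-approximation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual}, the margin of the output is at most $\cost(M^*,\pi)$ for the prices of every iteration. If $k=0$, Lemmas~\ref{lem:defects} and~\ref{lem:sample} with $T=1$ give cost $0$. Otherwise let $\tau=n^{2/3}k^{1/3}$ and $T=\lceil\tau\rceil\le n$. Then $k$, $i$, $j$ and $\mathbb{E}|Y|$ are at most $\tau$, and $\mathbb{E}|Z|\le nk/\tau+n^2k/\tau^2\le2\tau$. Lemma~\ref{lem:defects} gives the bound $27\tau$.
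\end{proof}

\section{Hardness of the margin}\label{sec:ties}

We now show that the ratio must be a power of $n$. Ties let us simulate reachability in a directed acyclic graph with a source and a sink, in which every arc $e$ carries a set $L(e)$ of \emph{labels}. A set $S$ of labels \emph{opens} the graph if some source--sink path has $L(e)\subseteq S$ on all of its arcs.

Fix a 3SAT formula with $\nu$ variables and $O(\nu^3)$ clauses. For a prime $p$ and $z\in\F_p$, the \emph{fingerprint} of a binary string $w=w_1\cdots w_i$ with $i\le\nu$ is $h_z(w)=\sum_j w_jz^j$. Two distinct strings of the same length \emph{collide}, that is, have equal fingerprints, for at most $\nu$ values of $z$.

Let $g$ be a positive integer, let $H=16\nu g^2$, and take a prime $p$ between $4\nu H^2$ and $8\nu H^2$. The labels are the $\nu p^2$ triples $(z,i,b)$ with $z,b\in\F_p$ and $1\le i\le\nu$. The \emph{$z$-label} of a string $w$ is $(z,|w|,h_z(w))$.

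For each pair $(z,z')\in\F_p^2$ we build a graph $G_{z,z'}$. Its basic piece reads an assignment one bit at a time and checks one clause $C$. The nodes of the piece are the tuples $(i,b,b',s)$ with $0\le i\le\nu$, $b,b'\in\F_p$ and $s\in\{0,1\}$. For each bit $c$ there is an arc
\[
(i-1,\,b,\,b',\,s)\ \longrightarrow\ (i,\ b+cz^i,\ b'+c(z')^i,\ s'),
\]
where $s'=1$ exactly when $s=1$ or setting variable $i$ to $c$ satisfies $C$. An arc into $(i,b,b',s)$ carries the labels $(z,i,b)$ and $(z',i,b')$. Given a \emph{target} $(t,t')\in\F_p^2$, the piece has source $(0,0,0,0)$ and sink $(\nu,t,t',1)$.

For each target, join the pieces of all clauses in series. Then join the $p^2$ results in parallel. This is $G_{z,z'}$, and it has $O(p^4\nu^4)$ nodes and arcs.

\begin{lemma}\label{lem:label}
If the formula is satisfiable, some set of $\nu p$ labels opens all the graphs $G_{z,z'}$. If it is not, every set of at most $gp$ labels opens at most half of them.
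\end{lemma}

\begin{proof}
For the first claim, take all labels of all nonempty prefixes of a satisfying assignment.

For the second, let $|S|\le gp$, and let $\theta(w)$ be the fraction of $z$ for which the $z$-label of $w$ is in $S$. Consider a set $W$ of at most $2H$ strings of length $i$. For fixed $z$, the number of them whose $z$-label is in $S$ is at most the number of labels $(z,i,\cdot)$ in $S$ plus the number of colliding pairs in $W$. Averaging over $z$,
\begin{equation}\label{eq:theta}
\sum_{w\in W}\theta(w)\le g+\frac{2H^2\nu}{p}\le2g.
\end{equation}
Call $w$ \emph{heavy} if it is empty or $\theta(w)\ge2g/H$. By \eqref{eq:theta}, there are at most $H$ heavy strings of each length. A \emph{boundary} string is a one-bit extension of a heavy string that is not itself heavy. There are at most $2H$ of each length.

Choose $z$ and $z'$ independently and uniformly. By \eqref{eq:theta}, the probability that $S$ contains both the $z$-label and the $z'$-label of some boundary string is at most
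\[
\sum_{w\text{ boundary}}\theta(w)^2\le\nu\cdot\frac{2g}{H}\cdot2g=\frac14.
\]
The probability that two heavy strings of length $\nu$ collide under $z$ is at most $H^2\nu/p\le1/4$.

Suppose that neither event occurs and that $S$ opens $G_{z,z'}$. For each clause, the path reads a string that satisfies the clause, and both labels of every nonempty prefix of that string lie in $S$. The string is heavy, since its shortest non-heavy prefix would be a boundary string. The strings read for different clauses have the same $z$-fingerprint, so they are equal. Hence the formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:ties}
For unweighted instances with ties, it is NP-hard to approximate $\mu^*$ within $n^{1/25}$.
\end{theorem}

\begin{proof}
If some $G_{z,z'}$ has no source--sink path, the formula is unsatisfiable. Otherwise delete all nodes that lie on no such path, and take $8\nu$ copies of each graph. Each label is a job, shared by all copies, and has an \emph{owner} who lists only that job. Within a copy, every node and every arc is a job, and the applicants are as follows.
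\begin{itemize}
\item Each node $v$ has a \emph{resident}, who lists $v$ first and then the arcs leaving $v$, all tied. The source has two such residents.
\item Each arc $e=(u,v)$ has an applicant $y_e$, who lists the labels of $L(e)$, then $v$, then $e$.
\end{itemize}

Suppose $S$ opens all graphs. Give price $2$ to the labels in $S$, price $1$ to the other labels and to the nodes, and price $0$ to the remaining jobs. Owners hold their labels. In each copy choose an open path. For every arc $e=(u,v)$ on it, a resident of $u$ holds $e$ and $y_e$ holds $v$. The resident of the sink takes the last resort. All other residents hold their nodes, and every other $y_e$ holds $e$. No priced job is free, and everyone is content except the owners of $S$, who have slack $1$. Thus a satisfiable formula gives $\mu^*\le\nu p$.

Suppose the formula is unsatisfiable and $\mu(M)\le gp$. Take $X^*$, $D^*$ and $P^*$ from Lemma~\ref{lem:struct}. Call a copy \emph{spoiled} if it contains a member of $X^*$, a job of $D^*$, or an applicant who holds a label. At most $2gp+\nu p^2\le3\nu p^2$ copies are spoiled. By Lemma~\ref{lem:label}, the labels in $D^*$ fail to open at least $4\nu p^2$ copies. Consider one of these that is not spoiled.

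No arc of this copy lies in $P^*$, because its holder would envy a node, which by (b) would lie in $D^*$. By (a), then, nobody in the copy envies an arc. So every $y_e$ holds $e$ or the head of $e$, and every resident of a node other than the sink holds that node or an arc leaving it.

One resident of the source holds an arc $e=(u,v)$. Then $y_e$ holds $v$. The resident of $v$ envies $v$, so $v\in P^*$ by (a), and $L(e)\subseteq D^*$ by (b). Unless $v$ is the sink, its resident holds another arc, and we repeat the argument. We reach the sink along a path whose labels lie in $D^*$, a contradiction. So $\mu^*>gp$.

The gap is $g/\nu$, and $n=O(p^6\nu^5)=O(g^{24}\nu^{23})$. With $g=\nu^{49}$ the gap is $\nu^{48}$ and $n=O(\nu^{1199})$. Hence the gap exceeds $n^{1/25}$ for large $\nu$.
\end{proof}

Joining the graphs of Lemma~\ref{lem:label} in series, and subdividing arcs so that each has one label, gives the following with the same $g$.

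\begin{corollary}
In a directed acyclic graph of size $N$ with labeled arcs, it is NP-hard to approximate within $N^{1/25}$ the least number of distinct labels on a source--sink path.
\end{corollary}

\subsection{Strict preference lists}

Without ties we obtain a weaker bound, which still excludes every polylogarithmic ratio. We use the following theorem of Dinur and Safra~\cite{DS}. For monotone formulas $\bigwedge_j\bigvee_i\bigwedge_{v\in T_{ji}}v$ of size $N$, the least number of true variables in a satisfying assignment is NP-hard to approximate within $2^{\log^{1-\eps}N}$, for every $\eps>0$.

\begin{theorem}\label{thm:strict}
For unweighted instances with strict lists and every $\eps>0$, it is NP-hard to approximate $\mu^*$ within $2^{\log^{1-\eps}n}$.
\end{theorem}

\begin{proof}
Let the formula have $\ell$ variables. Each variable is a job with an owner, as before. For each $j$ make $3\ell+1$ copies of the following gadget. It has one job $a$ and, for each $i$, two applicants who list $T_{ji}$ and then $a$. We claim that $\mu^*$ equals the optimum of the formula.

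Given a satisfying set of variables, give its members price $2$, and give price $1$ to the other variables and to the jobs $a$. Owners hold their variables, each $a$ goes to an applicant of a satisfied term, and the rest take last resorts. The cost is the size of the set. In particular, $\mu^*\le\ell$.

Conversely, apply Lemma~\ref{lem:struct} to an optimal matching. At most $3\ell$ gadgets are spoiled, in the same sense as above, so every $j$ has one that is not. There, some applicant is at a last resort and envies $a$. Hence $a\in P^*$, and by (b) the term of its holder is contained in $D^*$. So the variables in $D^*$ satisfy the formula, and there are at most $\mu^*$ of them.
\end{proof}

\section{Assignments}\label{sec:assign}

In this section $|J|=n$, there are no last resorts, and only perfect matchings, called \emph{assignments}, are admitted. This applies both to $M$ and to its rivals in the definition of $\mu(M)$. The proof of Lemma~\ref{lem:dual} now shows that $\mu(M)$ is the minimum of $\sum_x\sigma_x$ over all integral prices. Ratio $n$ is easy: return a popular assignment if there is one~\cite{KKMSS}, and any assignment otherwise.

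To show that this is essentially optimal we simulate \emph{monotone circuits}, which have AND and OR gates of fan-in two and no negations. The \emph{weight} of an input is its number of ones. We first build a circuit whose gap is almost its number of inputs, although its size is much larger. Composition then removes the overhead.

We use the expanders of Guruswami, Umans and Vadhan~\cite{GUV}, with their error parameter set to $1/2$. For every fixed $\alpha>0$ and all $2\le K\le2^\ell$, there is a map $\Gamma:\{0,1\}^\ell\times[\Delta]\to[m]$, computable in polynomial time, with
\[
2\le\Delta=O\bigl((\ell\log K)^{1+1/\alpha}\bigr),\qquad m\le\Delta^2K^{1+\alpha},
\]
such that every set $W$ of at most $K$ strings has at least $\Delta|W|/2\ge|W|$ neighbors in $[m]$.

\begin{lemma}\label{lem:base}
For every $\gamma\in(0,1)$ there is a constant $c$ such that the following holds. From a 3SAT formula on sufficiently many variables $\nu$, we can compute in polynomial time an integer $K\ge\nu$ and a monotone circuit $B$ of size at most $K^c$ with $m$ inputs, where $K\le m\le K^{1+\gamma}$. If the formula is satisfiable, $B$ accepts an input of weight at most $K^\gamma$. Otherwise $B$ rejects all inputs of weight less than $K$.
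\end{lemma}

\begin{proof}
Encode the strings of length at most $\nu$ injectively in $\{0,1\}^{\nu+1}$. Take $\Gamma$ with $\alpha=\gamma/2$ and with $K$ a fixed power of $\nu$, so large that $\nu\Delta\le K^{\gamma/4}$. Then $K\le m\le K^{1+\gamma}$. We view an input as a set $S\subseteq[m]$, and say that a string is \emph{covered} if all of its neighbors are in $S$.

A \emph{register} of length $i$ has one wire that signals presence, and two wires for each of $i$ bits, one per value. It \emph{holds} $w$ if exactly the presence wire and the $i$ wires describing $w$ are on. It is \emph{empty} if all wires are off. Any polynomial-time predicate $\psi$ has a monotone circuit of polynomial size that outputs $\psi(w)$ on a register holding $w$, and $0$ on an empty register. To get it, push the negations to the inputs and take the AND with the presence wire. We denote this circuit by $[\psi]$.

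Fix a prime $p$ with $\nu K^2<p\le2\nu K^2$. The circuit $B$ has a register $R(z,i,b)$ of length $i$ for all $z,b\in\F_p$ and $0\le i\le\nu$. The register $R(z,0,0)$ holds the empty string, and the others of length $0$ are empty. For each register $R(z,i-1,b)$, whose content we call $w$, and each bit $d$, compute
\[
\mathrm{pass}=\bigwedge_{j\in[\Delta]}\ \bigvee_{a\in[m]}\bigl(\,[\Gamma(wd,j)=a]\wedge(a\in S)\,\bigr).
\]
Append the bit $d$ to the register, take the AND of every wire with $\mathrm{pass}$, and send the result to $R(z,i,b+dz^i)$. Each register is the wire-by-wire OR of the two results sent to it. The output of $B$ is
\[
\bigwedge_{z}\ \bigvee_{b}\ [\,\text{the content of }R(z,\nu,b)\text{ satisfies the formula}\,].
\]
The size of $B$ is polynomial in $K$.

Let $w$ be a satisfying assignment, and let $S$ consist of the neighbors of its nonempty prefixes, so $|S|\le\nu\Delta$. For every $z$ and every prefix $w'$, monotonicity and induction show that all wires describing $w'$, including presence, are on in $R(z,|w'|,h_z(w'))$. Hence $B$ accepts.

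Now let $|S|<K$. By expansion, fewer than $K$ strings are covered. As $p>\nu K^2$, there is a $z$ under which no two covered strings of equal length collide. For this $z$, each $R(z,i,b)$ with $i\ge1$ is empty or holds a covered string with fingerprint $b$. Indeed, by induction, each of the two results sent to it has this form. They cannot both be nonempty, since their strings would differ in the last bit and collide. If the formula is unsatisfiable, the OR for this $z$ is therefore $0$.
\end{proof}

We may assume that $B$ contains no constants. They can be propagated away, and if the output becomes constant then we have decided the formula.

In an assignment, a unit of slack can override any gate, not only an input. So we need a gap that survives such overrides.

\begin{definition}
A \emph{network} is a sequence of nodes, each an \emph{input} or a \emph{gate}. A gate $v$ \emph{reads} two nonempty sets $T_1(v)$ and $T_2(v)$ of earlier nodes. Given a set of nodes called \emph{seeds}, a node $v$ is \emph{on} if it is a seed, or if it is a gate and all of $T_1(v)$ or all of $T_2(v)$ is on. Some nodes are designated as \emph{outputs}. A seed set \emph{succeeds} if all outputs are on.
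\end{definition}

One gate can compute the OR of two nodes, or the AND of any number of nodes.

\begin{lemma}\label{lem:net}
Let $\gamma$, $c$ and $K$ be as in Lemma~\ref{lem:base}, and fix an integer $r\ge\max(2,(c+1)/\gamma)$. We can build in polynomial time a network with at most $K^{(1+2\gamma)r}$ nodes, in which no output is an input or reads an input. If the formula is satisfiable, some set of at most $K^{\gamma r}$ inputs succeeds. Otherwise no set of fewer than $K^r$ nodes succeeds.
\end{lemma}

\begin{proof}
Let $\mathcal N_0$ be a single input, which is also its output. To build $\mathcal N_t$, take $m$ disjoint copies of $\mathcal N_{t-1}$ and $K^t$ disjoint copies of $B$. In every copy of $B$, replace the $a$th input by the AND of all outputs of the $a$th copy of $\mathcal N_{t-1}$. The outputs of $\mathcal N_t$ are those of the $K^t$ copies of $B$. Our network is $\mathcal N_r$, and the condition on outputs holds because $r\ge2$.

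We have $|\mathcal N_t|\le m|\mathcal N_{t-1}|+K^{c+t}$. As $K\le m$, this gives $|\mathcal N_r|\le(r+1)K^cm^r\le K^{(1+2\gamma)r}$ for large $\nu$.

If the formula is satisfiable, it is enough to succeed in at most $K^\gamma$ copies of $\mathcal N_{t-1}$, and induction gives the first bound. If it is not, consider a successful set of fewer than $K^t$ seeds in $\mathcal N_t$. Some top-level copy of $B$ has no seed. Its output is on, so the seeds succeed in at least $K$ copies of $\mathcal N_{t-1}$. By induction each of these contains at least $K^{t-1}$ seeds, a contradiction.
\end{proof}

If we use only one copy of $B$ in each step, we obtain a monotone circuit with the same bound on its size, and the same two bounds on the weight of accepted inputs. Since $(1-\gamma)/(1+2\gamma)\ge1-3\gamma$, this proves the following.

\begin{corollary}
For every $\eps>0$, it is NP-hard to approximate within $N^{1-\eps}$ the least weight of an input accepted by a monotone circuit of size $N$.
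\end{corollary}

We now turn the network of Lemma~\ref{lem:net} into an instance. Each node $v$ has two jobs, $\hi_v$ and $\lo_v$, and two applicants, $x_v^1$ and $x_v^2$. Their lists are as follows, with each group of jobs in an arbitrary strict order.
\[
\begin{array}{ll|l}
v\text{ a gate:} & x_v^j & \hi_v,\quad \lo_v,\quad \lo_u\text{ for all }u\in T_j(v)\\[2pt]
v\text{ an input:} & x_v^j & \hi_v,\quad \lo_o\text{ for all outputs }o,\quad \lo_v
\end{array}
\]
An applicant \emph{strays} if it holds a job of another node.

\begin{lemma}\label{lem:stray}
In an assignment $M$, at most $6\mu(M)$ applicants stray.
\end{lemma}

\begin{proof}
For $j=1,2$, let $N_j$ give $\hi_v$ to $x_v^j$ and $\lo_v$ to the other applicant of $v$. Let $\beta(v)$ be $0$ for inputs, $2/3$ for outputs, and $1/3$ for other nodes. Put $\rho(\hi_v)=\beta(v)+1/2$ and $\rho(\lo_v)=\beta(v)-1/2$. For an applicant $x$ of node $v$, consider
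\[
\tfrac12\bigl(\vote_x(N_1(x),M(x))+\vote_x(N_2(x),M(x))\bigr)+\rho(M(x))-\beta(v).
\]
This is $0$ if $x$ does not stray. If $v$ is a gate and $x$ strays to $\lo_u$, it is $1/2+\beta(u)-\beta(v)\ge1/6$, because no output reads an input. If $v$ is an input and $x$ strays, it is $2/3-1/2=1/6$. Since $M$ is perfect, the $\rho$ and $\beta$ terms cancel in the sum over all applicants. That sum is thus at most $\mu(M)$.
\end{proof}

\begin{lemma}\label{lem:simulate}
If a set of $k$ inputs succeeds, then $\mu^*\le k$. Conversely, some set of at most $7\mu^*$ nodes succeeds.
\end{lemma}

\begin{proof}
Given the $k$ inputs, let $\pi(\lo_v)$ be $1$ if $v$ is on and $0$ otherwise, and let $\pi(\hi_v)=\pi(\lo_v)+1$. Assign the jobs of each node to its own applicants. If a gate $v$ is on, give $\hi_v$ to an $x_v^j$ such that all of $T_j(v)$ is on. Every applicant of a gate is then content. As all outputs are on, every applicant of an input is content too, except that the holder of $\lo_v$ has slack $1$ when $v$ is a seed. So the margin is at most $k$.

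Conversely, take an optimal assignment and integral prices with $\sum_x\sigma_x=\mu^*$. Make a node a seed if one of its applicants strays or is not content. By Lemma~\ref{lem:stray} there are at most $7\mu^*$ seeds. If all outputs are seeds, we are done. Otherwise let $\lambda$ be the least value of $\pi(\lo_o)$ over the outputs $o$ that are not seeds. It suffices to show, by induction along the network, that every node $v$ with $\pi(\lo_v)\ge\lambda$ is on.

We may assume that $v$ is not a seed. If $v$ were an input, the holder of $\lo_v$ would envy every $\lo_o$, and being content would force $\pi(\lo_v)<\lambda$. So $v$ is a gate. The holder of $\lo_v$ envies $\hi_v$, whence $\pi(\hi_v)\ge\lambda+1$. The holder $x_v^j$ of $\hi_v$ is content, so $\pi(\lo_u)\ge\pi(\hi_v)-1\ge\lambda$ for all $u\in T_j(v)$. These nodes are on by induction, and therefore so is $v$.
\end{proof}

\begin{theorem}\label{thm:assign}
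For unweighted instances with strict lists and every $\eps>0$, it is NP-hard to distinguish whether the least margin of an assignment is at most $n^\eps$ or at least $n^{1-\eps}$.
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Take $\gamma=\eps/4$. The instance has $K^r\le n\le2K^{(1+2\gamma)r}$ applicants. By Lemmas~\ref{lem:net} and~\ref{lem:simulate}, a satisfiable formula gives $\mu^*\le K^{\gamma r}\le n^\eps$. An unsatisfiable one gives $\mu^*\ge K^r/7\ge n^{1-\eps}$ for large $\nu$.
\end{proof}

\section{Conclusion}

Popular matchings are easy to find, but we have shown that the existence of a nearly popular matching is of little help to an efficient algorithm. For the factor of matchings and the margin of assignments, the trivial algorithms have the optimal exponent. For the margin of unweighted matchings with ties, the best ratio lies between $n^{1/25}$ and $O(n^{2/3})$, and we have not determined the exponent. It also remains open whether Theorem~\ref{thm:strict} can be raised to a power of $n$, and whether Theorem~\ref{thm:alg} extends to weights. Finally, our reductions do not address the roommates problem with strict lists, where a constant approximation of the factor may still be possible.

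\end{document}
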